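\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{A Neumann theorem for the $2$-Engel law and the law $x^3=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite group which satisfies $[x,y,y]=1$, or $x^3=1$, with probability at least $\eps$ has a nilpotent normal subgroup of class at most $15$ whose index is bounded in terms of $\eps$ alone. For these two laws this answers a question of Amir, Blachar, Gerasimova and Kozma. The proof rests on two further theorems. One concerns abelian normal subgroups. The other concerns simple groups, and is proved using structure constants and the $(3,3,3)$ triangle group.
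\end{abstract}

\section{Introduction}

This article continues the study, begun by P.~M.~Neumann \cite{Neumann}, of finite groups in which a law holds with probability bounded away from zero. For a word $w$ in $d$ variables and a finite group $G$, let $\Pr(G,w)$ be the proportion of $d$-tuples from $G$ on which $w$ takes the value $1$. A quantity is \emph{$\eps$-bounded} if it is bounded above by a function of $\eps$ only. Neumann showed that, if $\Pr(G,[x,y])\ge\eps$, then $G$ has a normal subgroup $H$ with $|G:H|$ and $|H'|$ both $\eps$-bounded. Mann \cite{Mann} reached the same conclusion for the word $x^2$. For the word $[x,y,z]$, Eberhard and Shumyatsky \cite{ES} found a subgroup $H$ of class at most $4$ with $|G:H|$ and $|\gamma_4(H)|$ both $\eps$-bounded.

Amir, Blachar, Gerasimova and Kozma \cite[Question 1.2]{ABGK} ask whether $\Pr(G,w)\ge\eps$ always forces a subgroup of bounded index to satisfy a law which depends only on $w$. They allow the bound to depend on the number of generators of $G$ as well as on $\eps$. We answer the question for the $2$-Engel word and for the cube, with a bound that does not involve the number of generators.

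\begin{theorem}\label{main}
Suppose that $\eps>0$ and that $G$ is a finite group such that either
\begin{enumerate}
\item $\Pr(G,[x,y,y])\ge\eps$; or
\item $\Pr(G,x^3)\ge\eps$.
\end{enumerate}
Then $G$ has a normal subgroup $H$, nilpotent of class at most $15$, such that $|G:H|$ and $|\gamma_{15}(H)|$ are $\eps$-bounded.
\end{theorem}

\begin{corollary}\label{profinite}
Suppose that $G$ is a profinite group in which the solutions of $[x,y,y]=1$, or of $x^3=1$, have Haar measure at least $\eps>0$. Then $G$ has an open normal subgroup of class at most $15$ and of $\eps$-bounded index.
\end{corollary}

Groups which satisfy either law identically have class at most $3$ (see \cite[Section 12.3]{Robinson}). In Section~\ref{example} we show that $15$ cannot be replaced by $3$ in Theorem~\ref{main}. We do not determine the best constant, and the question for a general word remains open.

The earlier work closest to Theorem~\ref{main} is as follows. If the probability is close enough to $1$, then the law holds identically. This is due to Laffey \cite{Laffey} for the cube and to Delizia, Jezernik, Moravec and Nicotera \cite{DJMN} for the $2$-Engel word. Abdollahi and Soleimani Malekan \cite{AM} proved that a profinite group in which $x^3=1$ holds with positive probability has an open coset consisting of solutions. They obtain no bound on the index, and so their theorem gives no information about finite groups. Recently Putignano and Vannacci \cite{PV} showed that $\Pr(G,[x,y,y])$ is bounded below in terms of $\Pr(G,x^3)$. We use their result and recall its proof in Lemma~\ref{bridge}.

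We deduce Theorem~\ref{main} from two preliminary theorems. The first deals with simple groups.

\begin{theorem}\label{simple}
Suppose that $X=S\langle x\rangle$ is a finite group, $S$ is a non-abelian simple normal subgroup of $X$ and $x^3=1$. If at least $\eps|S|$ elements of $xS$ have cube $1$, then $|S|$ is $\eps$-bounded.
\end{theorem}

The second deals with abelian normal subgroups. Here $[V,a_1,\dots,a_k]$ denotes $\{[v,a_1,\dots,a_k]\mid v\in V\}$.

\begin{theorem}\label{module}
Suppose that $G$ is a finite group with $\Pr(G,[x,y,y])\ge\eps$ and that $V$ is an abelian normal subgroup of $G$. Then $G$ has a normal subgroup $K$ of $\eps$-bounded index such that
\begin{enumerate}
\item $|[V,a_1,\dots,a_7]|$ is $\eps$-bounded for all $a_1,\dots,a_7\in K$; and
\item $[V,a_1,\dots,a_{63}]=1$ for all $a_1,\dots,a_{63}\in K$.
\end{enumerate}
\end{theorem}

With the classification of the finite simple groups, Theorem~\ref{simple} is a consequence of the following result, which we need in case (i) of Theorem~\ref{main}.

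\begin{theorem}[Larsen and Shalev \cite{LS}]\label{LaSh}
Let $w$ be a non-trivial word and $G$ a finite group with $\Pr(G,w)\ge\eps$. Then the orders of the non-abelian composition factors of $G$ are bounded in terms of $w$ and $\eps$.
\end{theorem}

This is our only appeal to the classification. Our proof of Theorem~\ref{simple} avoids it, and hence so does our proof of Theorem~\ref{main} in case (ii).

The idea for Theorem~\ref{simple} comes from Parker and Stroth's characterisation of the McLaughlin group \cite{PS}. They count the solutions of $abc=1$ in elements of order $3$ in two ways. One count uses characters. The other uses the fact, going back to Feit and Thompson \cite{FT}, that $\langle a,b\mid a^3=b^3=(ab)^3=1\rangle$ has an abelian normal subgroup of index $3$. In \cite{PS} the relevant character values are found by Suzuki's method. Here we know no character values, but in a large simple group the linear characters dominate the structure constant formula. The triangle group then converts the many solutions into many commuting conjugates, and from these we build an abelian normal subgroup. The same property of the triangle group connects the two laws.

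For Theorem~\ref{module}, we linearise the Engel law on $V$ and find that $(a-1)(b-1)(c-1)$ has small image for many triples $(a,b,c)$. To pass from many triples to all longer tuples, we iterate the covering argument which Eberhard and Shumyatsky developed for invariant seminorms \cite{ES}.

Theorems~\ref{simple} and \ref{module} are proved in Sections~2 and 3, and Theorem~\ref{main} in Section~4. We write $y^x=x^{-1}yx$ and $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed. Thus $[x,y,y]=1$ if and only if $y^x$ commutes with $y$. Modules are right modules. The \emph{density} of a subset $Y$ of a finite set $Z$ is $|Y|/|Z|$. We say \emph{bounded} for bounded in terms of the parameters of the statement being proved, and we call $Y$ \emph{large} if $|Z|/|Y|$ is bounded. Note that $\Pr(G/N,w)\ge\Pr(G,w)$ whenever $N$ is normal in $G$.

\section{Proof of Theorem~\ref{simple}}

We use the triangle group in the following form.

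\begin{lemma}\label{triangle}
Suppose that $a^3=b^3=(ab)^3=1$ and put $n=ab^{-1}$. Then $n$, $n^b$ and $n^{b^2}$ commute in pairs and have product $1$.
\end{lemma}

\begin{proof}
We have $1=(nb)^3=nn^{b^2}n^b$ and $1=(nb^{-1})^3=nn^bn^{b^2}$. So $n^b$ and $n^{b^2}$ commute, and $n$ is the inverse of their product.
\end{proof}

For the rest of this section $X$, $S$, $x$ and $\eps$ are as in Theorem~\ref{simple}, and $D$ is the least degree of a non-principal irreducible character of $S$. By Jordan's theorem on finite linear groups, $|S|$ is bounded in terms of $D$. We therefore assume that $D$ is sufficiently large in terms of $\eps$ and seek a contradiction. The next lemma is the familiar multiplicity argument used by Gowers in \cite{Gowers}.

\begin{lemma}\label{mixing}
Let $K$ and $L$ be transitive $S$-sets, let $\Gamma\subseteq K\times L$ be $S$-invariant of density $\delta$ and let $A\subseteq K$ have density $\alpha$. For $g\in L$, put $\nu(g)=|\{k\in A\mid (k,g)\in\Gamma\}|/|K|$. Then the mean value of $(\nu(g)-\delta\alpha)^2$ is at most $1/D$.
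\end{lemma}

\begin{proof}
Give $K$ and $L$ their uniform probability measures and define $T:L^2(K)\to L^2(L)$ by $(Tf)(g)=|K|^{-1}\sum_{(k,g)\in\Gamma}f(k)$. Then $T$ commutes with $S$, $T1=\delta$, and $T^*T$ has trace $\delta\le1$. Each eigenspace of $T^*T$ on the orthogonal complement of the constants is an $S$-module with no trivial constituent, and so has dimension at least $D$. Hence the eigenvalues on this complement are at most $1/D$. Now apply $T$ to $1_A-\alpha$.
\end{proof}

\begin{lemma}\label{structconst}
There are conjugacy classes $K_0$, $K_1$, $K_2$ of non-trivial elements of $S$, all of the same size $h$, with the following property. The set $\TT$ of triples in $K_0\times K_1\times K_2$ whose entries commute in pairs and have product $1$ has size $\delta h^2$ with $\delta\ge\eps^3/2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of elements of $xS$ which have cube $1$. This is a union of conjugacy classes of $X$. Put $\chi(\Omega)=\sum_{\omega\in\Omega}\chi(\omega)$. Summing the structure constants of these classes, we see that the number of $(a,b,c)\in\Omega^3$ with $abc=1$ is
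$$\frac1{|X|}\sum_{\chi\in\Irr(X)}\frac{\chi(\Omega)^3}{\chi(1)}.$$
The characters of $X/S$ contribute $|\Omega|^3/|S|\ge\eps^3|S|^2$. Every other character has degree at least $D$, and $\sum_\chi|\chi(\Omega)|^2=|X||\Omega|$. So the remaining contribution has modulus at most $|X|^{1/2}|\Omega|^{3/2}/D\le\sqrt3\,|S|^2/D$.

At most $|S|$ of the triples have $a=b$. As $D$ is large and $|S|\ge D$, at least $\eps^3|S|^2/2$ of them have $ab^{-1}\ne1$. Hence there is $n\in S^\#$ such that $nb$, $b$ and $nb^2$ all have cube $1$ for at least $\eps^3|S|/2$ elements $b\in xS$.

Put $K_i=(n^S)^{x^i}$. By Lemma~\ref{triangle}, $(n,n^b,n^{b^2})\in\TT$ for each such $b$. The map $b\mapsto n^b$ from $xS$ to $K_1$ has fibres of equal size, so $n$ is the first entry of at least $\eps^3h/2$ members of $\TT$. Since $\TT$ is $S$-invariant, the lemma follows.
\end{proof}

We fix the notation of Lemma~\ref{structconst}. Each element of $K_i$ is the $i$th entry of exactly $\delta h$ members of $\TT$, and any two entries of a member of $\TT$ determine the third. So, for $i\ne j$, the projection $\Gamma_{ij}$ of $\TT$ to $K_i\times K_j$ is $S$-invariant of density $\delta$. Put $\theta=4/(D\delta^4)$.

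\begin{lemma}\label{fewvalues}
Suppose that $i\ne j$ and $m\in K_i$. Outside a subset of $K_j$ of density at most $\theta$, the function $g\mapsto[m,g]$ on $K_j$ takes at most $2/\delta^2$ values.
\end{lemma}

\begin{proof}
Let $l$ be the third index and put $A=\{k\in K_l\mid(k,m)\in\Gamma_{li}\}$. Then $A\subseteq C_S(m)$ and $A$ has density $\delta$ in $K_l$. By Lemma~\ref{mixing} and Chebyshev's inequality, for all $g\in K_j$ outside a set of density at most $\theta$, there are at least $\delta^2h/2$ elements $k\in A$ with $(k,g)\in\Gamma_{lj}$. For each such $k$ we have $kg\in K_i^{-1}\cap C_S(m)g$. At most $2/\delta^2$ cosets of $C_S(m)$ contain $\delta^2h/2$ or more elements of $K_i^{-1}$, and $[m,g]$ depends only on $C_S(m)g$.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $i\ne j$ and $m\in K_i$. Then fewer than $\delta h/2$ elements of $K_j$ fail to commute with $m$.
\end{lemma}

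\begin{proof}
Regard $K_i\times K_j$ as a square array and give the cell $(k,g)$ the colour $[k,g]$. Put $\tau=D^{-1/3}$. Call a cell \emph{light} if its colour has density less than $\tau$ in its row or in its column. As $[k,g]=[g,k]^{-1}$, Lemma~\ref{fewvalues} applies to both rows and columns. It shows that the light cells have density at most $2(\theta+2\tau/\delta^2)$.

Let $d_c$ be the density of the colour $c$ in the whole array. Conjugate colours have equal density, so $d_c\le1/|c^S|\le1/D$ for $c\ne1$. The cells of colour $c$ which are not light lie in a set of rows and in a set of columns each of density at most $d_c/\tau$. Hence the cells which are not light and have a non-trivial colour have density at most
$$\sum_{c\ne1}d_c^2/\tau^2\le1/(D\tau^2)=D^{-1/3}.$$
As $D$ is large, the non-commuting pairs have density less than $\delta/2$. The lemma follows because $S$ is transitive on $K_i$.
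\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Let $m,m'\in K_0$. There are $\delta h$ triples $(m',k_1,k_2)$ in $\TT$, and each is determined by $k_1$ and also by $k_2$. By Lemma~\ref{commute}, in one of them both $k_1$ and $k_2$ commute with $m$. Then $m'=(k_1k_2)^{-1}$ commutes with $m$. Thus $\langle K_0\rangle$ is a non-trivial abelian normal subgroup of $S$, which is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{module}}

In this section $G$ is a finite group. For $\ba=(a_1,\dots,a_k)\in G^k$ we put
$$\pi(\ba)=(a_1-1)\cdots(a_k-1)\in\ZZ G,$$
with the empty product equal to $1$. We shall use the fact \cite[Lemma 2.1]{Eberhard} that, if $Y$ has density at least $\delta$ in a finite group, then every element of $\langle Y\rangle$ is a product of at most $3/\delta$ elements of $Y\cup Y^{-1}$. The next definition adapts the invariant seminorms of \cite{ES} to modules.

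\begin{definition}
A \emph{gauge} on a $\ZZ G$-module $M$ is a function $\|\cdot\|:M\to[0,\infty]$ such that $\|0\|=0$, $\|m+m'\|\le\|m\|+\|m'\|$ and $\|{\pm}mg\|=\|m\|$ for all $m,m'\in M$ and $g\in G$. Its \emph{derived gauge} is
$$\|m\|'=\min_{K\le G}\Big(\log|G:K|+\max_{a\in K}\|m(a-1)\|\Big).$$
A gauge on $\ZZ G$ is \emph{two-sided} if also $\|gr\|=\|r\|$ for all $g\in G$ and $r\in\ZZ G$.
\end{definition}

By intersecting and conjugating subgroups, we see that $\|\cdot\|'$ is a gauge, and that it is two-sided if $\|\cdot\|$ is. A two-sided gauge also has a \emph{left derived gauge}, defined using $(a-1)r$ in place of $r(a-1)$. It is again two-sided, and it satisfies the mirror image of the next lemma.

\begin{lemma}\label{gauge}
Let $\|\cdot\|$ be a gauge on $M$ and let $m\in M$.
\begin{enumerate}
\item If $\|m(a-1)\|\le C$ for at least $\delta|G|$ elements $a\in G$, then $\|m\|'$ is $(C,\delta)$-bounded.
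\item If $\|m\|'\le C$, then $G$ has a normal subgroup $K$ of $C$-bounded index such that $\|mg(a-1)\|\le C$ for all $g\in G$ and $a\in K$. Furthermore, if $\ba,\bb\in G^l$ are congruent modulo $K$, then $\|m\pi(\ba)-m\pi(\bb)\|\le l2^lC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|m(a^{-1}-1)\|=\|m(a-1)\|$ and $m(ab-1)=m(a-1)b+m(b-1)$. So $\|m(a-1)\|\le3C/\delta$ on the subgroup generated by the elements in (i). This subgroup has index at most $1/\delta$, and (i) holds.

For (ii), let $K$ be the core of a subgroup which attains the minimum in the definition of $\|m\|'$. The first assertion follows from $mg(a-1)=m(gag^{-1}-1)g$. For the second, change the entries of $\ba$ to those of $\bb$ one at a time. Each change alters $m\pi(\ba)$ by a sum of $2^{l-1}$ terms $\pm mg(a-1)g'$ with $g,g'\in G$ and $a\in K$.
\end{proof}

\begin{lemma}\label{uniform}
Let $\|\cdot\|$ be a two-sided gauge on $\ZZ G$. Suppose that $\|\pi(\ba)\|\le C$ for at least $\delta|G|^k$ tuples $\ba\in G^k$. Then $G$ has a normal subgroup $K$ of $(k,C,\delta)$-bounded index such that $\|\pi(\ba)\|$ is $(k,C,\delta)$-bounded for all $\ba\in K^{2^k-1}$.
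\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and put $l=2^{k-1}-1$. There is a large set of $(a_1,\dots,a_{k-1})$ for which $\|\pi(a_1,\dots,a_k)\|\le C$ holds for a large set of $a_k$. By Lemma~\ref{gauge} (i), the derived gauge of $\pi(a_1,\dots,a_{k-1})$ is bounded on this set. Similarly, the left derived gauge of $\pi(a_2,\dots,a_k)$ is bounded on a large set. Applying induction to these two gauges, we obtain a normal subgroup $L$ of bounded index such that both are bounded at $\pi(\ba)$ for all $\ba\in L^l$.

For $\ba,\bb\in L^l$ put $F(\ba,\bb)=\pi(\ba)\pi(\bb)$, and measure distances in $\ZZ G$ by $\|r-s\|$. By Lemma~\ref{gauge} (ii) and its mirror image, there are bounded numbers $R$ and $N$ such that the following hold for every $(\ba,\bb)$:
\begin{itemize}
\item $F(\ba,\bb')$ is within $R$ of $F(\ba,\bb)$ for a set of $\bb'\in L^l$ of density at least $1/N$;
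\item $F(\ba',\bb)$ is within $R$ of $F(\ba,\bb)$ for a set of $\ba'\in L^l$ of density at least $1/N$.
\end{itemize}
Hence each value of $F$ is within $2R$ of $F(\ba',\bb')$ for a set of pairs $(\ba',\bb')$ of density at least $1/N^2$. Choose a maximal family $F_1,\dots,F_t$ of values of $F$ at mutual distances greater than $4R$. The corresponding sets of pairs are disjoint, so $t\le N^2$. By maximality, every value of $F$ is within $4R$ of some $F_j$.

Each $\|F_j\|'$ is bounded, because $\|\pi(\ba)\pi(\bb)\|'\le2^l\|\pi(\ba)\|'$. So $G$ has a normal subgroup $K\le L$ of bounded index such that $\|F_j(c-1)\|$ is bounded for all $j$ and all $c\in K$. Now, for $\ba,\bb\in K^l$ and $c\in K$,
$$\|\pi(\ba)\pi(\bb)(c-1)\|\le8R+\max_j\|F_j(c-1)\|.$$
As $2l+1=2^k-1$, this proves the lemma.
\end{proof}

From here on $G$, $V$ and $\eps$ are as in Theorem~\ref{module}. We regard $V$ as a $\ZZ G$-module, so that $[v,a_1,\dots,a_k]=v\pi(a_1,\dots,a_k)$. For $r\in\ZZ G$ put
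$$\rho(r)=\log|Vr|.$$
This is a two-sided gauge, and $\rho(srs')\le\rho(r)$ for all $s,s'\in\ZZ G$. We write $r\equiv s$ when $\rho(r-s)$ is bounded. Such congruences may be added a bounded number of times, and may be multiplied on either side by any element of $\ZZ G$.

\begin{lemma}\label{fox}
There is a set $E\subseteq G^2$ of density at least $\eps/2$ such that $x^2(y-1)\equiv(y-1)x$ for all $(x,y)\in E$.
\end{lemma}

\begin{proof}
Let $E$ consist of the pairs $(x,y)$ such that $(yv)^{xu}$ commutes with $yv$ for at least $\eps|V|^2/2$ pairs $(u,v)\in V^2$. By averaging, $E$ has density at least $\eps/2$.

Let $(x,y)\in E$ and put $z=y^x$. Then $[z,y]\in V$, and $(yv)^{xu}=zv_1$ where, in additive notation, $v_1=vx-u(z-1)$. The elements $zv_1$ and $yv$ commute if and only if
$$[z,y]+v_1(y-1)-v(z-1)=0.$$
The solutions $(u,v)$ therefore form a coset of the kernel of a homomorphism $V^2\to V$, whose image must have order at most $2/\eps$. Taking $u=0$ gives $x(y-1)\equiv z-1=x^{-1}(y-1)x$. Now multiply on the left by $x$.
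\end{proof}

\begin{lemma}\label{three}
$\rho(\pi(\ba))$ is bounded on a large subset of $G^3$.
\end{lemma}

\begin{proof}
Suppose that $Y\subseteq G$ has density $\eta$. The sets $Y\cap Yb^{-1}$, for $b\in G$, have mean density $\eta^2$. So, by convexity, the triples $(y,a,b)$ with $y,ya,yb,yab\in Y$ have density at least $\eta^4$. Apply this to $Y=\{y\mid(x,y)\in E\}$ and average over $x$. We find that the quadruples $(x,y,a,b)$ with
$$(x,y),\ (x,ya),\ (x,yb),\ (x,yab)\in E$$
have density at least $(\eps/2)^4$.

Take such a quadruple and put $A=a-1$, $B=b-1$ and $\varphi=y^{-1}x^2y$. Subtracting instances of Lemma~\ref{fox} gives $x^2yW\equiv yWx$, that is $Wx\equiv\varphi W$, for each $W\in\{A,B,AB\}$. Therefore
$$AxB\equiv\varphi AB\equiv ABx\equiv A\varphi B.$$
Lemma~\ref{fox} also gives $x^2y-yx\equiv x^2-x$, and so $\varphi-x\equiv y^{-1}x(x-1)$. Putting $g=y^{-1}x$, we have $Ag(x-1)B\equiv0$, and hence
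$$(a^g-1)(x-1)(b-1)\equiv0.$$
For fixed $y$, the map $(x,a,b)\mapsto(a^g,x,b)$ permutes $G^3$. The lemma follows.
\end{proof}

\begin{lemma}\label{six}
$V\pi(\ba)=0$ for all $\ba$ in a large subset of $G^6$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_0$ be the gauge on $V$ which takes the value $\infty$ on every non-zero element, and let $\|\cdot\|_{j+1}$ be the derived gauge of $\|\cdot\|_j$. By Lemma~\ref{three}, $v\pi(\ba)=0$ on a large subset of $V\times G^3$. Applying Lemma~\ref{gauge} (i) to $a_3$, $a_2$ and $a_1$ in turn, we find a bounded number $C$ such that $\{v\in V\mid\|v\|_3\le C\}$ is large. This set is $G$-invariant, so it generates a submodule $U$ of bounded index in $V$. Every element of $U$ is a sum of boundedly many members of the set, and so $\|\cdot\|_3$ is bounded on $U$. The subgroup $L=C_G(V/U)$ has bounded index in $G$.

By Lemmas~\ref{three} and \ref{gauge} (i), $\rho'(\pi(a_1,a_2))$ is bounded for a large set of pairs $(a_1,a_2)$. For each such pair, $Y=V\pi(a_1,a_2,a_3)$ has bounded order for all $a_3$ in a subgroup of bounded index in $L$. As $a_3\in L$, we have $Y\le U$.

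Since $|Y|$ is bounded and $\|\cdot\|_3$ is bounded on $Y$, there is a subgroup of bounded index in $G$ for whose elements $a_4$ the gauge $\|\cdot\|_2$ is bounded on $Y(a_4-1)$. In the same way we choose $a_5$ and then $a_6$, each from a subgroup of bounded index which depends on the earlier choices, so that $\|\cdot\|_0$ is finite on $Y\pi(a_4,a_5,a_6)$. This means that $V\pi(a_1,\dots,a_6)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{module}]
Lemma~\ref{three} and Lemma~\ref{uniform}, applied to $\rho$ with $k=3$, give a subgroup which satisfies (i). Now consider the two-sided gauge which is $0$ on the annihilator of $V$ and $\infty$ elsewhere. Lemma~\ref{six} and Lemma~\ref{uniform}, with $k=6$, give a subgroup which satisfies (ii). Let $K$ be the intersection of the two.
\end{proof}

\section{The proof of Theorem~\ref{main}}

Throughout this section we assume the following.

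\begin{hyp}\label{hyp}
$G$ is a finite group, $\eps>0$, and either
\begin{enumerate}
\item $\Pr(G,[x,y,y])\ge\eps$; or
\item $\Pr(G,x^3)\ge\eps$.
\end{enumerate}
\end{hyp}

\begin{lemma}[Putignano and Vannacci \cite{PV}]\label{bridge}
If Hypothesis~\ref{hyp} (ii) holds, then $\Pr(G,[x,y,y])$ is at least a positive function of $\eps$.
\end{lemma}

\begin{proof}
Let $\Omega=\{g\in G\mid g^3=1\}$. Form a graph on $G\times\ZZ/3\ZZ$ by joining $(g,i)$ to $(g\omega,i+1)$ for each $\omega\in\Omega$. The triangles with vertices $(g,0)$, $(g\omega,1)$, $(g\omega^2,2)$ are edge-disjoint, and there are at least $\eps|G|^2$ of them. By the triangle removal lemma \cite{RS}, the graph has at least $\delta|G|^3$ triangles, where $\delta>0$ depends only on $\eps$. Hence at least $\delta|G|^2$ pairs $(a,b)$ satisfy $a^3=b^3=(ab)^3=1$. For each of them $[b,ab^{-1},ab^{-1}]=1$ by Lemma~\ref{triangle}.
\end{proof}

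After decreasing $\eps$, we may therefore assume that Hypothesis~\ref{hyp} (i) holds in both cases. In particular, Theorem~\ref{module} applies to every quotient of $G$. Let $R$ be the largest soluble normal subgroup of $G$. The last step of the next proof uses independent coordinates, as in the work of Bors \cite{Bors} on multiplicities of composition factors.

\begin{lemma}\label{radical}
$|G:R|$ is bounded.
\end{lemma}

\begin{proof}
We may suppose that $R=1$. The socle $N=S_1\times\dots\times S_m$ of $G$ is then a product of non-abelian simple groups and $C_G(N)=1$. So it suffices to bound $s=\max_i|S_i|$ and $m$.

In case (i), Theorem~\ref{LaSh} bounds $s$. In case (ii), put $S=S_i$ and choose a coset $xS$ which contains at least $\eps|S|$ elements with cube $1$. We may take $x^3=1$. If $x$ normalizes $S$, then Theorem~\ref{simple} bounds $|S|$. Otherwise $S$, $S^x$ and $S^{x^2}$ are distinct. Then, for $v\in S$, the element $(xv)^3=v^{x^2}v^xv$ is trivial only when $v=1$, and so $|S|\le1/\eps$. Thus $s$ is bounded in both cases.

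Let $y$ range uniformly over a coset of $N$. The events that $y$ centralizes $S_i$ are independent, and each has probability at most $1/60$. By Chebyshev's inequality, we may assume that $m$ is so large that fewer than $\eps|G|/2$ elements of $G$ centralize more than $m/4$ of the factors. On the other hand, at least $\eps|G|/2$ elements $y$ commute with at least $\eps|y^G|/2$ of their conjugates. So we can choose $y$, and a conjugate $z$ of $y$ which commutes with $y$, such that $y$ centralizes at most $m/4$ factors and $z^n$ commutes with $y$ for at least $\eps|N|/2$ elements $n\in N$. For these $n$ we have $[z,n]\in C_N(y)$.

There are at least $m/2$ indices $i$ such that neither $y$ nor $z$ centralizes $S_i$. For such an index, let $N_i$ be the subgroup of those $c\in N$ for which $c$ and $c^y$ have the same $i$th coordinate. Then $C_N(y)\le N_i$ and $S_i\not\le N_i$. The elements $[z,n]$ generate a normal subgroup of $N$, and this contains $S_i$ because $z$ does not centralize $S_i$. Hence the event $[z,n]\in N_i$ fails for some $n\in N$.

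This event depends on at most four coordinates of $n$, and so has probability at most $1-s^{-4}$. Each coordinate is involved in at most four of the events, so we can select at least $m/32$ events which involve disjoint sets of coordinates. Therefore $\eps/2\le(1-s^{-4})^{m/32}$, and $m$ is bounded.
\end{proof}

\begin{lemma}\label{nilpotent}
$G$ has a normal subgroup of bounded index which is nilpotent of class at most $188$.
\end{lemma}

\begin{proof}
Choose $A$ maximal among the abelian normal subgroups of $G$ contained in $R$. Then choose $B/A$ maximal among the abelian normal subgroups of $G/A$ contained in $C_R(A)/A$. The maximality of $A$ gives $Z(B)=A$. Suppose that $C_R(B)>A$. Then the soluble group $C_R(B)/A$ has a non-trivial abelian characteristic subgroup $B_1/A$. As $B_1\cap B=A$ and $B_1B/A$ is abelian, this contradicts the choice of $B$. Hence $C_R(B)=A$.

Apply Theorem~\ref{module} (ii) to $A$ in $G$ and to $B/A$ in $G/A$. Together with Lemma~\ref{radical}, this yields a normal subgroup $H\le R$ of bounded index in $G$ with $[A,{}_{63}H]=1$ and $[B,{}_{63}H]\le A$. By the Three Subgroups Lemma, $[B,\gamma_{126}(H)]\le[B,{}_{126}H]=1$. So $\gamma_{126}(H)\le A$ and $\gamma_{189}(H)=1$.
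\end{proof}

\begin{lemma}\label{descent}
Suppose that $15\le c\le188$ and that $H$ is a normal subgroup of $G$ with $|G:H|$ and $|\gamma_{c+1}(H)|$ bounded. Then $G$ has a normal subgroup $H_1$ with $|G:H_1|$ and $|\gamma_c(H_1)|$ bounded.
\end{lemma}

\begin{proof}
We may factor out $\gamma_{c+1}(H)$. Then $V=\gamma_{c-7}(H)$ is abelian, as $2(c-7)\ge c+1$. Let $K$ be the subgroup provided by Theorem~\ref{module} and put $H_1=H\cap K$. The map
$$F:H_1^c\to Z(H),\qquad F(x_1,\dots,x_c)=[x_1,\dots,x_c]$$
is a homomorphism in each variable, and its values generate $\gamma_c(H_1)$.

If $x_2,\dots,x_c$ are fixed, then $F$ takes its values in $[V,x_{c-6},\dots,x_c]$. This has bounded order by Theorem~\ref{module} (i). For $j>1$, the Jacobi identity in the Lie ring associated with $H$ expresses $F(x_1,\dots,x_c)$ as a product of $2^{j-2}$ terms $F(x_j,\dots)^{\pm1}$, in each of which the other variables occur in some fixed order. Hence there is a bounded number $t$ such that, whenever all variables but one are fixed, the resulting homomorphism has image of order at most $t$.

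Each variable in turn can therefore be moved within a coset of a subgroup of index at most $t$ without changing the value of $F$. So every non-empty fibre of $F$ has density at least $t^{-c}$, and $F$ takes at most $t^c$ values. These commute and have order at most $t$. Thus $|\gamma_c(H_1)|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the subgroup from Lemma~\ref{nilpotent} and apply Lemma~\ref{descent} for $c=188,187,\dots,15$. We obtain a normal subgroup $H_0$ with $|G:H_0|$ and $|\gamma_{15}(H_0)|$ bounded. Then $H=C_{H_0}(\gamma_{15}(H_0))$ is normal in $G$, has bounded index and has class at most $15$. Finally, $\gamma_{15}(H)\le\gamma_{15}(H_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{profinite}]
Let $G$ now be profinite and let $f$ be the bound on the index in Theorem~\ref{main}. For each open normal subgroup $N$, the group $G/N$ satisfies Hypothesis~\ref{hyp}. So the finite set of normal subgroups of $G/N$ of index at most $f$ and class at most $15$ is non-empty. These sets form an inverse system, and any point of the inverse limit defines a subgroup of the required kind.
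\end{proof}

\section{An example}\label{example}

The following construction is a commutative variant of one in \cite[Section 2]{ES}. Let $U$ be a vector space of dimension $n\ge2$ over $\GF(3)$ with a non-degenerate symmetric bilinear form $\beta$, and let $u\mapsto u'$ be an isomorphism from $U$ to a second space $U'$. Make
$$\mm=U\oplus S^2U\oplus U'\oplus\langle z\rangle$$
into a commutative associative graded algebra, with the summands in degrees $1$ to $4$, by setting
$$abc=\beta(a,b)c'+\beta(a,c)b'+\beta(b,c)a'\quad\text{and}\quad a'b=\beta(a,b)z$$
for $a,b,c\in U$. These rules are consistent because the resulting product $abcd$ is symmetric in $a,b,c,d$. As the characteristic is $3$, every element of $\mm$ has cube $0$. Let $G_n$ be the semidirect product of the additive group $\mm$ by the multiplicative group $1+\mm$.

\begin{lemma}
We have $\Pr(G_n,x^3)\ge1/81$. If $n\ge4j+2$, then every subgroup of index at most $3^j$ in $G_n$ has class at least $4$.
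\end{lemma}

\begin{proof}
For $m,v\in\mm$, the element of $G_n$ with components $1+m$ and $v$ has cube $vm^2$. Let $a$ be the component of $m$ in $U$. With probability at least $1/9$ we have $\beta(a,a)=0$, and then $\mm m^2\le\langle a',z\rangle$. This proves the first assertion.

Suppose that $|G_n:H|\le3^j$. The components in $U$ of $H\cap\mm$, and of the image of $H$ in $1+\mm$, form subspaces of codimension at most $j$. On their intersection $\beta$ has rank at least $n-4j\ge2$, so the intersection contains orthogonal non-singular vectors $a$ and $b$. Then $a^2b^2=\beta(a,a)\beta(b,b)z\ne0$ is a commutator of weight $4$ in $H$.
\end{proof}

By Lemma~\ref{bridge}, $\Pr(G_n,[x,y,y])$ is also bounded away from zero. Hence, for each of the two laws, the least class which can be used in Theorem~\ref{main} lies between $4$ and $15$.

\end{document}
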